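\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb R}
\newcommand{\bx}{\mathrm{x}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[On the balancing condition for Yang-Mills fields]{On the balancing condition for the blow-up of Yang-Mills fields in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Yin. If a sequence of Yang-Mills connections on a four-manifold forms one bubble at a point near which the metric is conformally flat, then the curvature of the weak limit at that point and the curvature of the bubble at infinity satisfy seven bilinear equations. Earlier proofs rest on an asymptotic expansion along the neck. We replace the expansion by a mean value formula and a Liouville theorem for two-forms, and we need no Coulomb gauge on the neck.
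\end{abstract}
\maketitle

\section{Introduction}
Let $(M,g)$ be a closed oriented Riemannian four-manifold and let $E\to M$ be a vector bundle with a bundle metric. We regard complex bundles as real ones. A metric connection $D$ on $E$ is Yang-Mills if it is a critical point of
\[
\mathcal{YM}(D)=\int_M\abs{F_D}^2dV_g .
\]

Consider Yang-Mills connections $D_k$ of bounded energy that blow up at one point $\bx_0$ and form one bubble there. Assume that $g$ is conformally flat near $\bx_0$, and fix oriented coordinates $x$ centered at $\bx_0$ in which $g$ is conformal to the Euclidean metric. By conformal invariance, we may use the Euclidean metric in this chart. In terms of Uhlenbeck's compactness theory \cite{Uhl82a}, there are scales $\lambda_k\to0$ such that
\begin{enumerate}
\item[(i)] up to gauge, $D_k$ converges to a connection $D_\infty$ in $C^\infty_{\rm loc}(M\setminus\set{\bx_0})$;
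\item[(ii)] up to gauge, $D_k$ written in the coordinates $\xi=x/\lambda_k$ converges to a connection $D_b$ in $C^\infty_{\rm loc}(\Real^4)$;
\item[(iii)] there is no other bubble:
$\lim_{\delta\to0}\limsup_{k\to\infty}\int_{\lambda_k/\delta\le\abs x\le\delta}\abs{F_{D_k}}^2=0$.
\end{enumerate}
If the bubble is extracted around moving centers, we first translate them to the origin. By \cite{Uhl82b}, the two limits extend to smooth connections on bundles $E_\infty\to M$ and $E_b\to S^4=\Real^4\cup\set\infty$.

\medskip
{\bf Question.} Which pairs $(D_\infty,D_b)$ arise in this way?
\medskip

The gluing of instantons of the same duality provides many examples \cite{Tau82,DK90}. In the other direction, Yin \cite{Yin23} found a necessary condition that couples the curvature of $D_\infty$ at $\bx_0$ to the curvature of $D_b$ at $\infty$. The purpose of this paper is to give a simpler proof of that condition.

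To state it, we must identify the two fibers. For a small fixed $\delta>0$, set
\[
\Omega_k=\set{\lambda_k/\delta\le\abs x\le\delta},\qquad
w_k(x)=1+\frac{\lambda_k^2}{\abs x^4},\qquad
J_k(y)=\frac{\lambda_k y}{\abs y^2}.
\]
Near $\infty\in S^4$ we use the coordinates $y=\xi/\abs\xi^2$, so that $x=J_k(y)$. The inversion $J_k$ exchanges the two ends of the neck $\Omega_k$. As in \cite{Yin23}, we start from R\aa de's decay estimate (Theorem \ref{thm:rade} below), which gives, for large $k$,
\begin{equation}\label{eqn:rade}
\abs{F_{D_k}}\le Cw_k\qquad\text{on }\Omega_k .
\end{equation}
Throughout, $C$ is independent of $k$ but may depend on $\delta$. The identification is provided by the following standard facts (compare \cite[Theorem 1.1]{Yin23}), which we prove in Section \ref{sub:natural}.

\begin{thm}\label{thm:frames}
(1) For large $k$, there are orthonormal frames $e_k$ of $E$ over $\Omega_k$ in which $D_k=d+A_k$ with
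\begin{equation}\label{eqn:A}
\abs{A_k}\le C\abs x w_k .
\end{equation}

(2) Along a subsequence, any such frames converge, locally uniformly away from the origins, to continuous frames $e_\infty$ of $E_\infty$ over $\set{\abs x<\delta}$ and $e_b$ of $E_b$ over $\set{\abs y<\delta}$. If $F_k$, $F_\infty(x)$ and $F_b(y)$ are the curvature forms in the frames $e_k$, $e_\infty$ and $e_b$, then
\begin{equation}\label{eqn:ends}
F_k\to F_\infty,\qquad J_k^*F_k\to F_b\qquad\text{locally uniformly on }B_\delta\setminus\set0 .
\end{equation}

(3) Along a common subsequence, any two choices of $e_k$ give the same isometry $(E_\infty)_{\bx_0}\to(E_b)_\infty$, $e_\infty(0)\mapsto e_b(0)$.
\end{thm}

Write $P=F_\infty(0)$ and $Q=F_b(0)$, and view both as constant matrix-valued two-forms on $\Real^4$. In the basis
\begin{align*}
\Phi_{\pm,1}&=dx_1\wedge dx_2\pm dx_3\wedge dx_4,\\
\Phi_{\pm,2}&=dx_1\wedge dx_3\mp dx_2\wedge dx_4,\\
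\Phi_{\pm,3}&=dx_1\wedge dx_4\pm dx_2\wedge dx_3,
\end{align*}
we name their coefficients as in \cite{Yin23}:
\begin{equation}\label{eqn:PQ}
P=\sum_{\pm}\sum_{i=1}^3F^L_{\pm,i}\Phi_{\pm,i},\qquad
Q=\sum_{\pm}\sum_{i=1}^3F^R_{\mp,i}\Phi_{\pm,i}.
\end{equation}
The signs are exchanged in $Q$ because the coordinates $y$ reverse the orientation. For matrices, $\langle A,B\rangle=\Tr(AB^t)$.

\begin{thm}[{\cite[Theorem 1.4]{Yin23}}]\label{thm:main}
Let $D_k$ be as above. For both signs and for $(i,j)=(1,2),(2,3),(3,1)$,
\begin{equation}\label{eqn:six}
\langle F^L_{\pm,i},F^R_{\mp,j}\rangle-\langle F^L_{\pm,j},F^R_{\mp,i}\rangle=0 .
\end{equation}
In addition,
\begin{equation}\label{eqn:seventh}
\sum_{i=1}^3\Big(\langle F^L_{+,i},F^R_{-,i}\rangle+\langle F^L_{-,i},F^R_{+,i}\rangle\Big)=0 .
\end{equation}
\end{thm}

Yin obtains these equations from the Pohozaev identity on the central sphere $\abs x=\sqrt{\lambda_k}$ of the neck, and we keep this idea. The difficulty is to determine the curvature on that sphere. Three methods are available. In \cite{Yin23}, a normalized Coulomb gauge is built by a continuity method, and the connection is expanded in that gauge. Gauvrit \cite{Gau26} uses Rivi\`ere's Coulomb gauge \cite{Riv02} and a weighted estimate for the Laplacian on degenerating annuli, and then eliminates the unwanted harmonic modes of the connection. Waldron and Yin \cite{WY26} allow any gauge satisfying \eqref{eqn:A}. They split the curvature by the Hodge decomposition and the spectrum of $*d$ on $S^3$, and estimate the resulting evolution equations along the neck. All three methods give error estimates on the whole neck, and the last two apply to arbitrary metrics.

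Our point is that no such estimate is needed. The proof has three parts.

(1) Rescaled at the center of the neck, the curvature converges to a closed and coclosed two-form $G$ on $\Real^4\setminus\set0$. This uses only the interior elliptic estimate on fixed domains.

(2) By a Liouville theorem (Lemma \ref{lem:liouville}), $G$ is determined by two spherical means. A mean value formula (Lemma \ref{lem:mean}) carries these means to the two ends of the neck, where they become $P$ and $Q$.

(3) The Pohozaev identity for $G$ is evaluated using only $\int_{S^3}x_\alpha x_\beta=\frac14\abs{S^3}\delta_{\alpha\beta}$.

Several ingredients are borrowed. Rescaling at the center of a neck appears in Yin's work on harmonic maps \cite{Yin19}. Waldron and Yin \cite{WY26} already use the first order equations for the curvature in a gauge satisfying only \eqref{eqn:A}. The limit in Theorem \ref{thm:center} is contained in the expansions cited above, and the reformulation of Theorem \ref{thm:main} by a symmetric trace-free matrix is Gauvrit's \cite{Gau26}. The two lemmas are elementary. Our contribution is to show that they can replace the expansion.

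We end the introduction by recalling Yin's application. Take $SU(2)$ connections on $S^4$, and $SU(2)$ frames throughout. If $D_\infty$ were an anti-self-dual one-instanton and $D_b$ a self-dual one-instanton, then $F^L_{+,i}=F^R_{-,i}=0$, and $(\langle F^L_{-,i},F^R_{+,j}\rangle)_{i,j}$ would be a nonzero multiple of an orthogonal $3\times3$ matrix. Theorem \ref{thm:main} makes this matrix symmetric and trace-free. This is impossible, since a symmetric orthogonal $3\times3$ matrix has odd trace.

\section{Preliminaries}
Greek indices run from $1$ to $4$ and are summed when repeated. For a matrix-valued two-form $F=\frac12F_{\alpha\beta}\,dx_\alpha\wedge dx_\beta$, we set $\abs F^2=\langle F_{\alpha\beta},F_{\alpha\beta}\rangle$. The mean of a function over $\partial B_r$ is denoted by $[\,\cdot\,]_r$. Forms are averaged coefficient by coefficient, so that $[F]_r$ is a constant form.

For a $p$-form $\theta$ we have
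\[
\abs{J_k^*\theta}(y)=\big(\lambda_k\abs y^{-2}\big)^p\abs\theta(J_ky),\qquad
w_k(J_ky)=\lambda_k^{-2}\abs y^4w_k(y).
\]
Hence $J_k^*$ preserves each of the bounds
\begin{equation}\label{eqn:invariant}
\abs\theta\le C\abs xw_k\ \ (p=1),\qquad
\abs\theta\le Cw_k\ \ (p=2),\qquad
\abs\theta\le C\abs xw_k^2\ \ (p=3).
\end{equation}
Since $J_k$ is conformal and reverses the orientation, $J_k^*$ anticommutes with $*$ on two-forms. The same is true of the unit inversion $I(x)=x/\abs x^2$.

\subsection{The natural identification}\label{sub:natural}
We use the following classical estimate. See also \cite[Section 2.1]{Fee01}.

\begin{thm}[{\cite[Theorem 1]{Rad93}}]\label{thm:rade}
There are $c,\epsilon>0$ with the following property. Let $0<4r_0<r_1$, and let $D$ be a Yang-Mills connection on $\set{r_0<\abs x<r_1}\subset\Real^4$ with $\norm{F_D}_{L^2}\le\epsilon$. Then
\[
\abs{F_D}(x)\le c\big(r_0^2\abs x^{-4}+r_1^{-2}\big)\norm{F_D}_{L^2}\qquad\text{for }2r_0<\abs x<r_1/2 .
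\]
\end{thm}

By (iii), this applies with $r_0=\lambda_k/(4\delta)$ and $r_1=4\delta$ for small $\delta$ and large $k$. It yields \eqref{eqn:rade}.

\begin{rem}
One may take ``one bubble'' to mean only that the annuli $\set{r<\abs x<2r}$ in the neck have uniformly small energy. Theorem \ref{thm:rade} still applies. Otherwise the neck contains an annulus $\set{r_0<\abs x<r_1}$ of energy exactly $\epsilon^2$. By Theorem \ref{thm:rade}, for a fixed large $L$, at most half of this energy lies in $\set{Lr_0<\abs x<r_1/L}$. The rest lies in a bounded number of dyadic annuli, which is a contradiction.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:frames}]
(1) We use the radial gauges of \cite{Uhl82b}. Put $t=\log\abs x$ and $h(t)=e^{2t}+\lambda_k^2e^{-2t}\ge2\lambda_k$. In the cylinder metric $\abs x^{-2}dx^2$, the bound \eqref{eqn:rade} reads $\abs{F_{D_k}}\le Ch$, and \eqref{eqn:A} reads $\abs{A_k}\le Ch$.

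On the central sphere $t=t_0:=\frac12\log\lambda_k$, the curvature is $O(\lambda_k)$. Parallel transport along geodesics from the two poles gives frames over two caps of radius $2\pi/3$, with connection forms $O(\lambda_k)$. Their transition function $s$ therefore satisfies $\abs{ds}\le C\lambda_k$. After rotating one frame by a constant, we have $s=\exp u$ with $\abs u+\abs{du}\le C\lambda_k$. Let $\chi$ be a fixed cut-off function passing from $0$ to $1$ across the overlap. Patching the two frames with $\exp(\chi u)$ gives a frame over the whole sphere with connection form $O(\lambda_k)$.

Extend this frame by parallel transport in $t$. Then $A_k(\partial_t)=0$ and $\partial_tA_k=\iota_{\partial_t}F_k$, so
\[
\abs{A_k}\le C\lambda_k+C\Big\vert\int_{t_0}^th\Big\vert\le Ch(t).
\]

(2) Fix a smooth orthonormal frame $f$ of $E_\infty$ over $\overline{B_\delta}$. Under the bundle identifications in (i), the connection forms $a_k$ of $D_k$ in this frame converge in $C^\infty_{\rm loc}(B_\delta\setminus\set0)$ to the connection form $a$ of $D_\infty$. Write $e_k=fs_k$. The matrices $s_k$ are orthogonal, and $ds_k=s_kA_k-a_ks_k$. On each compact subset of $B_\delta\setminus\set0$, we thus have $\abs{ds_k}\le C$ for large $k$, with $C$ independent of the subset. A subsequence of $s_k$ converges locally uniformly to a Lipschitz map $s$, which extends continuously to $0$. Set $e_\infty=fs$. Then
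\[
F_k=s_k^{-1}F_{a_k}s_k\to s^{-1}F_as=F_\infty .
\]
By (ii) and \eqref{eqn:invariant}, the same argument applies to $J_k^*D_k$ and gives $e_b$.

(3) The transition function between two choices satisfies $\abs{ds_k}\le Ch$ in the cylinder metric. Its oscillation on $\set{\lambda_k/\rho\le\abs x\le\rho}$ is therefore at most $C\rho^2$. Letting $k\to\infty$ and then $\rho\to0$, we see that $e_\infty(0)$ and $e_b(0)$ change by the same matrix.
\end{proof}

\subsection{Two-forms on $\Real^4\setminus\set0$}
The radial derivative of the spherical mean of a two-form involves only $dF$ and $d^*F$.

\begin{lem}\label{lem:mean}
Let $F$ be a smooth two-form near $\partial B_r$, and let $\nu=x/\abs x$. Then
\[
\frac d{dr}[F]_r=\big[\iota_\nu dF-\nu\wedge d^*F\big]_r .
\]
\end{lem}

\begin{proof}
The field $\nu_\mu\partial_\alpha-\nu_\alpha\partial_\mu$ generates rotations of $\partial B_r$. Hence $[\nu_\mu\partial_\alpha u]_r=[\nu_\alpha\partial_\mu u]_r$ for every function $u$, and
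\begin{align*}
\frac d{dr}[F_{\alpha\beta}]_r=[\nu_\mu\partial_\mu F_{\alpha\beta}]_r
&=\big[\nu_\mu(dF)_{\mu\alpha\beta}-\nu_\mu\partial_\alpha F_{\beta\mu}-\nu_\mu\partial_\beta F_{\mu\alpha}\big]_r\\
&=\big[\nu_\mu(dF)_{\mu\alpha\beta}-\nu_\alpha\partial_\mu F_{\beta\mu}-\nu_\beta\partial_\mu F_{\mu\alpha}\big]_r .
\end{align*}
This is the claim, because $(d^*F)_\beta=-\partial_\mu F_{\mu\beta}$.
\end{proof}

Let $\mathcal H$ be the space of closed and coclosed two-forms $G$ on $\Real^4\setminus\set0$ with $\abs G\le C(1+\abs x^{-4})$ for some $C$. The coefficients of such a form are harmonic. The space $\mathcal H$ contains the constant forms. It is preserved by $I^*$, since $I^*$ anticommutes with $*$ and
\begin{equation}\label{eqn:I}
\abs{I^*G}(x)=\abs x^{-4}\abs G(Ix).
\end{equation}

\begin{lem}\label{lem:liouville}
Every $G\in\mathcal H$ equals $G_1+I^*G_2$, where $G_1=[G]_1$ and $G_2=[I^*G]_1$.
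\end{lem}

\begin{proof}
By Lemma \ref{lem:mean}, the spherical means of a form in $\mathcal H$ do not depend on the radius. In particular, $I^*G_1$ and $I^*G_2$ have mean zero, since they decay at infinity. So $H=G-G_1-I^*G_2\in\mathcal H$ satisfies $[H]_r=[I^*H]_r=0$ for all $r$.

By its Laurent series \cite[Chapter 10]{ABR01}, a bounded harmonic function on $\set{\abs x>1}\subset\Real^4$ has the form $a+b\abs x^{-2}+O(\abs x^{-3})$ at infinity. If its spherical means vanish, then $a=b=0$. Thus both $H$ and $I^*H$ are $O(\abs x^{-3})$ at infinity. By \eqref{eqn:I}, the second bound says that $H=O(\abs x^{-1})$ at the origin.

Given $\varepsilon>0$, the coefficients of $H$ are therefore bounded in absolute value by the harmonic function $\varepsilon(1+\abs x^{-2})$ near $0$ and near $\infty$. By the maximum principle this bound holds everywhere. Hence $H=0$.
\end{proof}

\section{Asymptotic analysis of the curvature}
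Fix frames and a subsequence as in Theorem \ref{thm:frames}. Define a two-form $G_k$ by
\[
(G_k)_{\alpha\beta}(x)=(F_k)_{\alpha\beta}\big(\sqrt{\lambda_k}\,x\big).
\]

\begin{thm}\label{thm:center}
The forms $G_k$ converge to $P+I^*Q$, locally uniformly on $\Real^4\setminus\set0$.
\end{thm}

\begin{proof}
The Bianchi identity and the Yang-Mills equation read $dF_k=-[A_k\wedge F_k]$ and $d{*F_k}=-[A_k\wedge*F_k]$. With \eqref{eqn:rade} and \eqref{eqn:A}, they give
\begin{equation}\label{eqn:system}
\abs{F_k}\le Cw_k,\qquad\abs{dF_k}+\abs{d{*F_k}}\le C\abs xw_k^2\qquad\text{on }\Omega_k .
\end{equation}

{\bf Step 1.} After rescaling, \eqref{eqn:system} becomes
\[
\abs{G_k}\le C(1+\abs x^{-4}),\qquad
\abs{dG_k}+\abs{d^*G_k}\le C\lambda_k\abs x(1+\abs x^{-4})^2 .
\]
By the interior $L^p$ estimate for the elliptic operator $d+d^*$, the forms $G_k$ are bounded in $W^{1,p}_{\rm loc}(\Real^4\setminus\set0)$ for every $p<\infty$. So every subsequence has a further subsequence converging locally uniformly to some $G$. The limit is weakly closed and coclosed, hence smooth, and $G\in\mathcal H$. By Lemma \ref{lem:liouville}, it remains to show that $[G]_1=P$ and $[I^*G]_1=Q$.

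{\bf Step 2.} For $\sqrt{\lambda_k}\le r\le\delta$ we have $w_k\le2$ on $\partial B_r$. Lemma \ref{lem:mean} and \eqref{eqn:system} then give $\abs{\frac d{dr}[F_k]_r}\le Cr$. Integrating from $\sqrt{\lambda_k}$ to a fixed $\rho<\delta$, we find
\[
\big\vert[F_k]_\rho-[G_k]_1\big\vert\le C\rho^2 .
\]
Let $k\to\infty$, using \eqref{eqn:ends}, and then let $\rho\to0$. This gives $[G]_1=F_\infty(0)=P$.

{\bf Step 3.} By \eqref{eqn:invariant}, the forms $J_k^*F_k$ also satisfy \eqref{eqn:system}. Their rescalings are $I^*G_k$, because $J_k(\sqrt{\lambda_k}\,x)=\sqrt{\lambda_k}\,I(x)$. Step 2 applied to $J_k^*F_k$ gives $[I^*G]_1=F_b(0)=Q$.
\end{proof}

\begin{rem}
The following observation is not used below. The proof above needs only \eqref{eqn:ends} and \eqref{eqn:system}, and these hold for any metric $g$ in normal coordinates. Indeed, the estimate of \cite{GP97} and its derivative version \cite[Section 2.1]{Fee01} give $\abs{F_{D_k}}+\abs x\abs{\nabla_{D_k}F_{D_k}}\le Cw_k$. The proof of Theorem \ref{thm:frames} is unchanged, and replacing the Hodge star of $g$ by the Euclidean one changes $d{*F_k}$ by $O(\abs x^2\abs{\nabla F_k}+\abs x\abs{F_k})=O(\abs xw_k)$. Thus Theorem \ref{thm:center} does not require conformal flatness. For general $g$, the Pohozaev identity has an additional Weyl curvature term, which is computed in \cite{Gau26}.
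\end{rem}

\section{Proof of the main theorem}
The stress-energy tensor of a matrix-valued two-form $F$ is
\[
S_F(X,Y)=\langle\iota_XF,\iota_YF\rangle-\tfrac14\abs F^2\,X\cdot Y .
\]
It is symmetric, trace-free and gauge invariant. For the curvature of a Yang-Mills connection, it is also divergence-free. Indeed, the Bianchi identity gives $\langle D_\beta F_{\alpha\mu},F_{\beta\mu}\rangle=\frac14\partial_\alpha\abs F^2$, so that $\partial_\beta(S_F)_{\alpha\beta}=\langle F_{\alpha\mu},D_\beta F_{\beta\mu}\rangle=0$.

Let $X$ be a rotation field $x_\alpha\partial_\beta-x_\beta\partial_\alpha$ or the radial field $x$. Then $S_{F_{D_k}}(X,\cdot)$ is divergence-free on the ball $B_{\sqrt{\lambda_k}}$, where $D_k$ is smooth. Its flux through the boundary vanishes, which after rescaling says $[S_{G_k}(X,x)]_1=0$. Theorem \ref{thm:center} now gives
\begin{equation}\label{eqn:poho}
[S_G(X,x)]_1=0,\qquad G=P+I^*Q .
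\end{equation}

At $x\in S^3$, the differential of $I$ fixes $T_xS^3$ and sends $x$ to $-x$. Setting $U=P+Q$ and $V=P-Q$, we therefore have
\begin{equation}\label{eqn:UV}
G|_{T_xS^3}=U|_{T_xS^3},\qquad\iota_xG=\iota_xV .
\end{equation}
We evaluate \eqref{eqn:poho} using $[x_\alpha x_\beta]_1=\frac14\delta_{\alpha\beta}$ and the $4\times4$ matrix
\[
K_{\alpha\beta}=\langle P_{\alpha\mu},Q_{\beta\mu}\rangle .
\]

{\bf Case 1:} $X=x_\alpha\partial_\beta-x_\beta\partial_\alpha$. This field is tangent to $S^3$, and the one-form $\iota_xV$ vanishes on $x$. By \eqref{eqn:UV}, $S_G(X,x)=\langle\iota_XU,\iota_xV\rangle$. Hence
\begin{align*}
0=\big[\langle x_\alpha U_{\beta\mu}-x_\beta U_{\alpha\mu},\,x_\gamma V_{\gamma\mu}\rangle\big]_1
&=\tfrac14\big(\langle U_{\beta\mu},V_{\alpha\mu}\rangle-\langle U_{\alpha\mu},V_{\beta\mu}\rangle\big)\\
&=\tfrac12(K_{\alpha\beta}-K_{\beta\alpha}).
\end{align*}

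{\bf Case 2:} $X=x$. By \eqref{eqn:UV}, $\abs G^2=\abs U^2-2\abs{\iota_xU}^2+2\abs{\iota_xV}^2$ on $S^3$. Hence
\[
0=\Big[\tfrac12\abs{\iota_xV}^2+\tfrac12\abs{\iota_xU}^2-\tfrac14\abs U^2\Big]_1
=\tfrac18\big(\abs V^2-\abs U^2\big)=-\tfrac12\Tr K .
\]

So $K$ is symmetric and trace-free. To express this in the coefficients \eqref{eqn:PQ}, regard the forms $\Phi_{\pm,i}$ as skew-symmetric $4\times4$ matrices. Then
\[
K=\sum_{\sigma,\tau=\pm}\ \sum_{i,j=1}^3\langle F^L_{\sigma,i},F^R_{-\tau,j}\rangle\,\Phi_{\sigma,i}\Phi_{\tau,j}^t .
\]
The six matrices $\Phi_{\pm,i}$ are mutually orthogonal, each of squared norm $4$. They satisfy $[\Phi_{+,i},\Phi_{-,j}]=0$ for all $i,j$, and $[\Phi_{\pm,i},\Phi_{\pm,j}]=\mp2\Phi_{\pm,l}$ when $(i,j,l)$ is a cyclic permutation of $(1,2,3)$. It follows that
\begin{align*}
K-K^t&=\sum_\pm\ \sum_{(i,j,l)\text{ cyclic}}\pm2\Big(\langle F^L_{\pm,i},F^R_{\mp,j}\rangle-\langle F^L_{\pm,j},F^R_{\mp,i}\rangle\Big)\Phi_{\pm,l},\\
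\Tr K&=4\sum_\pm\sum_{i=1}^3\langle F^L_{\pm,i},F^R_{\mp,i}\rangle .
\end{align*}
The vanishing of the first expression is \eqref{eqn:six}, and that of the second is \eqref{eqn:seventh}. This proves Theorem \ref{thm:main}. \qed

\end{document}
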